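\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Mov}{\overline{Mov}}
\DeclareMathOperator{\contr}{contr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Contracted pseudo-effective classes in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
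Debarre, Jiang, and Voisin conjectured that a pseudo-effective class with zero pushforward under a morphism of projective varieties can be approximated by effective cycles that the morphism contracts. We prove this over $\C$ for all classes of codimension two, and for classes of every dimension when the fibers have dimension at most two. In particular the conjecture holds for every morphism from a fourfold.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi: X \to Y$ be a morphism of complex projective varieties. A subvariety $Z \subset X$ is \emph{contracted} by $\pi$ if $\dim \pi(Z) < \dim Z$. The contracted subvarieties of dimension $k$ generate a closed convex cone $\Eff_k(\pi)$ in the space $N_k(X)$ of real $k$-cycles modulo numerical equivalence. This cone lies in the face of the pseudo-effective cone $\Eff_k(X)$ on which $\pi_*$ vanishes. A class in that face is a limit of effective classes, but the approximating cycles need not have any contracted components. Debarre, Jiang, and Voisin \cite{djv13} proposed that they can always be replaced by contracted ones.

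\begin{conj}[Strong Conjecture]
If $\alpha \in \Eff_k(X)$ and $\pi_*\alpha = 0$, then $\alpha \in \Eff_k(\pi)$.
\end{conj}

\noindent The Weak Conjecture asks only that $\alpha$ lie in the linear span of $\Eff_k(\pi)$. Both were stated in \cite{djv13} for homology classes, and were proved there for curves and divisors on smooth varieties.

For intermediate dimensions, the closest earlier work is that of Fulger and Lehmann \cite{fl16}, who formulated the numerical version. They proved the Strong Conjecture for morphisms of relative dimension one from a fourfold. In relative dimension $e$, they proved it for movable $k$-classes with $\alpha \cdot \pi^*h^{k-e+1}=0$, where $h$ is ample on $Y$. In \cite{fl17b} they obtained the Weak Conjecture when $Y$ is smooth and every fiber has $CH_0$ of rank one. Two cases are explicitly left open in \cite{fl16}: fourfolds mapping onto a surface, and projective bundles of relative dimension at least two.

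Our main result settles the conjecture whenever fibers of dimension three or more are sufficiently rare. There is no hypothesis on singularities, flatness, or movability.

\begin{thrm}[cf. \S\ref{ss:proofs}] \label{thrm:main}
Let $\pi: X \to Y$ be a morphism of complex projective varieties. Suppose that the closed set
\[
\{\, y \in Y \mid \dim \pi^{-1}(y) \geq 3 \,\}
\]
is empty or has dimension less than $k$. Then $\Eff_k(X) \cap \ker \pi_* = \Eff_k(\pi)$.
\end{thrm}

\begin{cor} \label{cor:main}
The Strong Conjecture holds over $\C$ in each of the following cases:
\begin{enumerate}
\item every fiber of $\pi$ has dimension at most two;
\item $\alpha$ has codimension at most two;
\item $\dim X \leq 4$;
\item $\dim X = 5$ and $\pi(X)$ is not a surface.
\end{enumerate}
\end{cor}

\begin{exmple}
Case (1) includes all $\PP^2$-bundles, and all projections $S \times Y \to Y$ where $S$ is a surface. In \cite[Example 3.5]{fl16} the second situation is treated when $Y$ is also a surface, $CH_0(S) = \mathbb{Z}$, and one of the factors has a simplicial cone of curves.
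\end{exmple}

In arbitrary relative dimension we gain one step over \cite[Theorem 1.3]{fl16}.

\begin{thrm}[cf. \S\ref{ss:proofs}] \label{thrm:movable}
Let $\pi: X \to Y$ be a surjective morphism of complex projective varieties of relative dimension $e \geq 2$, and let $h$ be ample on $Y$. If $k \geq e-1$ and $\alpha \in \Mov_k(X)$ satisfies
\[
\alpha \cdot \pi^*h^{k-e+2} = 0,
\]
then $\alpha \in \Eff_k(\pi)$.
\end{thrm}

\noindent All of these statements also hold for homological equivalence, that is, in the original setting of \cite{djv13}. We prove the two versions together.

We now describe the method. After some reductions, $\pi$ has relative dimension two and $\alpha$ is a limit of multiples of subvarieties $Z_i$. Pulling $\pi$ back to $Z_i$ gives a family of surfaces $W \to Z_i$ with a tautological section. We must show that a class $\beta$ which is non-negative on contracted cycles is asymptotically non-negative on these sections. If $A$ is the pullback to $W$ of a hyperplane class of $Z_i$, then the \emph{curve} class $\beta \cdot A$ is non-negative on effective divisors. By the theorem of Boucksom, Demailly, P\u{a}un, and Peternell \cite{bdpp13}, it is a limit of positive combinations of complete intersections on birational models. The problem is to cancel the factor $A$ from this statement.

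The cancellation is possible because the condition $\pi_*\alpha=0$ forces the polarization of $W$ coming from $X$ to collapse in exactly one direction. We first strengthen the approximation of \cite{bdpp13} to an approximation in a Hodge norm (Proposition \ref{prop:approx}). By comparing the approximations at two different scales, we find a positive combination $\Pi$ of products of nef classes for which $(\beta - \Pi) \cdot A$ is small. The Hodge--Riemann relations in degree four then show that $\beta$ and $\Pi$ have nearly the same degree on the section.

The reductions follow ideas of \cite{djv13} and \cite{fl16}. The starting point for Proposition \ref{prop:approx} is the description of movable curve classes as positive products by Lehmann and Xiao \cite{lx19}, which rests on \cite{bfj09}. Norms on divisor classes of birational models that come from the Hodge index theorem were studied by Dang and Favre \cite{df21}.

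\subsection{Organization}

Section \ref{s:background} collects the inequalities we use and introduces the Hodge norms. Section \ref{s:reduction} contains the reduction steps. Movable curve classes are approximated in Section \ref{s:curves}, and the cancellation is carried out in Section \ref{s:collapse}. The results above are deduced in Section \ref{s:strong}.

\section{Background on positivity and Hodge norms} \label{s:background}

Varieties are reduced, irreducible, and projective over $\C$.

\subsection{Cycle classes}

The symbol $N_k(X)$ may be read throughout either as the numerical space or as the span of the cycle classes in $H_{2k}(X,\R)$. Besides pushforward and intersection with Cartier divisors, we use two properties that hold in both readings.
\begin{enumerate}[(N1)]
\item If $H$ is ample, then $H^k \cdot \alpha > 0$ for every nonzero $\alpha \in \Eff_k(X)$. Hence the pseudo-effective classes of degree at most $1$ form a compact set. See \cite[Theorem 1.4]{fl17a} and \cite[Proposition 2.1]{djv13}.
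\item If $X$ is smooth, then by Poincar\'e duality every linear functional on $N_k(X)$ is induced by a class in $H^{k,k}(X,\R)$.
\end{enumerate}
On a smooth variety the two readings agree for curves and for divisors. The movable cone $\Mov_k(X)$ is the closed cone generated by the general members of families of irreducible $k$-dimensional subvarieties that dominate $X$.

Let $\pi: X \to Y$ be a morphism, and fix ample classes $H$ on $X$ and $h$ on $Y$. For $\alpha \in \Eff_k(X)$ put
\[
d_j(\alpha) = \alpha \cdot H^j \cdot \pi^*h^{k-j} \qquad (0 \leq j \leq k).
\]
These numbers are non-negative, and $d_{j+1}(\alpha)=0$ implies $d_j(\alpha)=0$. The \emph{contractibility index} $\contr_\pi(\alpha)$ of \cite[\S4.2]{fl16} is the least $j$ with $d_j(\alpha)>0$, and is $k+1$ for $\alpha=0$. It does not depend on $H$ or $h$. For $1 \leq c \leq k+1$, property (N1) shows that $\contr_\pi(\alpha) \geq c$ if and only if $\alpha \cdot \pi^*h^{k-c+1}=0$. It also shows that $\contr_\pi(\alpha) \geq 1$ if and only if $\pi_*\alpha=0$.

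\subsection{Inequalities for nef classes}

Let $W$ be smooth of dimension $n \geq 2$. A \emph{model} of $W$ is a smooth variety with a birational morphism to $W$. We identify classes with their pullbacks to models. For classes in the real N\'eron--Severi space $N^1(W)$, we write $D \leq D'$ if $D'-D$ is nef, and $D \preceq D'$ if $D'-D$ is pseudo-effective. An intersection number of nef classes is monotone for $\preceq$ in each factor.

Let $B_1,\dots,B_{n-2}$ be nef. By the Hodge index theorem, the form
\[
q(D,D') = D \cdot D' \cdot B_1 \cdots B_{n-2}
\]
on $H^{1,1}(W,\R)$ has at most one positive eigenvalue. So if $q(v,v)>0$, the formula
\[
|D|^2_{q,v} = \frac{2q(D,v)^2}{q(v,v)} - q(D,D)
\]
defines a seminorm, and
\begin{equation} \label{eq:index}
|q(D,D')| \leq |D|_{q,v}\,|D'|_{q,v}, \qquad q(D,D) \leq \frac{q(D,v)^2}{q(v,v)}.
\end{equation}
If also $q(v',v')>0$, the first inequality gives
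\begin{equation} \label{eq:basepoint}
|D|^2_{q,v'} \leq \left( 1 + \frac{4q(v,v')^2}{q(v,v)\,q(v',v')} \right) |D|^2_{q,v}.
\end{equation}

Let $B$ and $B'$ be nef. The Khovanskii--Teissier inequalities \cite[\S1.6]{lazarsfeld04} say that the sequence $j \mapsto B^j \cdot B'^{\,m-j} \cdot B_1 \cdots B_{n-m}$ is log-concave. Siu's inequality \cite[Theorem 2.2.15]{lazarsfeld04} says that if $B$ is also big, then
\begin{equation} \label{eq:siu}
B' \preceq n\, \frac{B^{n-1} \cdot B'}{B^n}\, B.
\end{equation}

\subsection{Hodge norms}

For $\Omega$ big and nef and $D \in H^{1,1}(W,\R)$, put
\[
\|D\|_\Omega^2 = \frac{2(D \cdot \Omega^{n-1})^2}{\Omega^n} - D^2 \cdot \Omega^{n-2}.
\]
Suppose that $\Omega$ is ample. If $n \geq 4$, each $\psi \in H^{2,2}(W,\R)$ has a unique Lefschetz decomposition $\psi = \psi_0 + \Omega \cdot D$ with $\psi_0 \cdot \Omega^{n-3}=0$, and we put
\[
\|\psi\|_\Omega^2 = \psi_0^2 \cdot \Omega^{n-4} + \|D\|^2_\Omega.
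\]
By the Hodge--Riemann relations and their proof \cite[Chapter 6]{voisin02}, both expressions define norms, and $\psi_0^2 \cdot \Omega^{n-4} \geq 0$. Moreover, for \emph{every} K\"ahler form in the class $\Omega$, these norms are equivalent to the $L^2$ norm of the harmonic representative, with constants that depend only on $n$.

\begin{defn}
A class $\eta \in H^{p,p}(W,\R)$ is \emph{$K$-dominated} by a divisor class $L$ if there are smooth closed forms $b$ representing $\eta$ and $\kappa$ representing $L$, with $\kappa$ semipositive of type $(1,1)$, such that
\[
|b(v_1,\dots,v_{2p})| \leq K\, |v_1|_\kappa \cdots |v_{2p}|_\kappa
\]
for all real tangent vectors $v_j$ at any point.
\end{defn}

\noindent This property is preserved by pullback along any morphism of smooth varieties. It is also preserved when an ample class is added to $L$.

\begin{lem} \label{lem:norms}
Let $\Omega$ be ample. There is a constant $C$, depending only on $n$ and $K$, with the following properties.
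\begin{enumerate}
\item If $-K\Omega \leq B_j \leq K\Omega$ for all $j$, then $B_1 \cdots B_p$ is $C$-dominated by $\Omega$.
\item If $\eta$ has type $(1,1)$ or $(2,2)$ and is $K$-dominated by $\Omega$, then $\|\eta\|^2_\Omega \leq C\,\Omega^n$.
\item If $\eta$ has type $(n-2,n-2)$ and is $K$-dominated by $\Omega$, then
\[
|\eta \cdot D \cdot D'| \leq C\, \|D\|_\Omega \|D'\|_\Omega, \qquad |\eta \cdot \psi| \leq C \sqrt{\Omega^n}\, \|\psi\|_\Omega
\]
for all $D,D'$ of type $(1,1)$ and all $\psi$ of type $(2,2)$.
\item If $S$ is big and nef and $S \leq K\Omega$, then $\|D\|_S^2 \leq C\, \dfrac{\Omega^n}{S^n}\, \|D\|^2_\Omega$.
\end{enumerate}
Here $n \geq 4$ is assumed whenever the norm of a $(2,2)$-class appears. Statement (4), and the first inequality of (3) for products as in (1), also hold when $\Omega$ is only big and nef.
\end{lem}

\begin{proof}
For (1), choose K\"ahler forms $\kappa_j^{\pm}$ in the classes $(K+1)\Omega \pm B_j$. Represent $B_j$ by $\frac12(\kappa_j^+ - \kappa_j^-)$ and $\Omega$ by $\frac{1}{2p(K+1)}\sum_j (\kappa_j^+ + \kappa_j^-)$.

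For (2) and (3), we may take the dominating form $\kappa$ to be K\"ahler, after averaging it with a K\"ahler form in $\Omega$. Then (2) holds because harmonic forms minimize the $L^2$ norm in their class. For (3), use harmonic representatives of $D$, $D'$ and $\psi$, and apply the Cauchy--Schwarz inequality.

The first three statements give $|D^2 \cdot S^{n-2}| \leq C\|D\|_\Omega^2$ and $(D \cdot S^{n-1})^2 \leq C\,\Omega^n \|D\|^2_\Omega$. Since $S^n \leq K^n\Omega^n$, this proves (4). The last assertion follows by adding a small ample class to $\Omega$ and passing to the limit.
\end{proof}

\begin{rmk} \label{rmk:weights}
These inequalities are homogeneous. They keep the same constants if all intersection numbers on $W$ are multiplied by a weight $w>0$, and hence all norms by $\sqrt{w}$.
\end{rmk}

\section{Reduction steps} \label{s:reduction}

The following notion is a variant of the weakly movable classes of \cite[\S6]{fl16}.

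\begin{defn}
A class $\alpha \in \Eff_k(X)$ is a \emph{generic limit} if $\alpha = \lim w_i[Z_i]$, where $w_i>0$, the $Z_i$ are subvarieties, and each proper closed subset of $X$ contains $Z_i$ for only finitely many $i$.
\end{defn}

\begin{lem} \label{lem:extremal}
\leavevmode
\begin{enumerate}
\item If $\alpha$ spans an extremal ray of $\Eff_k(X)$, then it is the pushforward of a generic limit on a subvariety of $X$.
\item If $\alpha$ spans an extremal ray of $\Mov_k(X)$, then it is a generic limit on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
An extremal element of a closed salient cone is a limit of positive multiples of members of any generating set; see \cite[Lemma 4.1]{fl16}. So in both cases $\alpha = \lim w_i[Z_i]$ with $Z_i$ irreducible.

(1) Let $X'$ be minimal among the closed subsets that contain $Z_i$ for infinitely many $i$. It is irreducible. Keep only those $i$. By (N1), a subsequence of the classes $w_i[Z_i]$ converges in $N_k(X')$, and its limit is a generic limit by minimality.

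(2) Now each $Z_i$ belongs to a flat family of irreducible subvarieties that dominates $X$, and we may replace it by any other member. Define $X$ and all these families over a countable algebraically closed field $k_0 \subset \C$. Choose points $x_i \in X$ that are generic and algebraically independent over $k_0$, and take $Z_i$ through $x_i$. A proper closed subset of $X$ is defined over an extension of $k_0$ of finite transcendence degree, so it contains only finitely many $x_i$.
\end{proof}

\begin{lem} \label{lem:lift}
Let $\pi: X \to Y$ be a morphism and let $\alpha$ be a generic limit on $X$.
\begin{enumerate}
\item If $\mu: X' \to X$ is birational, then $\alpha = \mu_*\alpha'$ for a generic limit $\alpha'$ with $\contr_{\pi\mu}(\alpha') = \contr_\pi(\alpha)$.
\item If $\pi$ is generically finite and $\pi_*\alpha=0$, then $\alpha=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $H'$ be ample on $X'$. For large $m$ the class $mH' - \mu^*H$ is ample, and $m\mu^*H - H'$ is the class of an effective Cartier divisor. For large $i$ the strict transform $Z_i'$ is defined and is not contained in this divisor. Hence
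\[
m^{-j} d_j([Z_i]) \leq d_j([Z_i']) \leq m^j d_j([Z_i]).
\]
By (N1) a subsequence of the classes $w_i[Z_i']$ converges, and its limit has the required properties.

(2) For large $m$ the class $m\pi^*h - H$ is effective, and in the same way $d_k(\alpha) \leq m^k d_0(\alpha) = 0$.
\end{proof}

\begin{rmk} \label{rmk:curves}
The Strong Conjecture is trivial for $k=0$. For $k=1$ and $X$, $Y$ smooth, it is \cite[Theorem 1.4]{djv13}. It follows for $k=1$ in general: embed $Y$ in a projective space, and lift each extremal class to a resolution of a subvariety of $X$ by Lemmas \ref{lem:extremal} and \ref{lem:lift}.
\end{rmk}

The next proposition is the essential case. It will be proved in Section \ref{s:strong}.

\begin{prop} \label{prop:key}
Let $X$ be smooth, let $\pi: X \to Y$ be surjective of relative dimension two, and let $Y^\circ \subset Y$ be a dense open set over which $\pi$ is smooth. Let $k \geq 2$ and let $\alpha = \lim w_i[Z_i]$, where $w_i > 0$ and each $Z_i$ is a $k$-dimensional subvariety meeting $\pi^{-1}(Y^\circ)$. If $\contr_\pi(\alpha)=1$, then $\alpha \in \Eff_k(\pi)$.
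\end{prop}

\begin{cor} \label{cor:generic}
Let $\pi: X \to Y$ be surjective of relative dimension $e$. If $\alpha \in \Eff_k(X)$ is a generic limit with $\contr_\pi(\alpha) \geq \max(1,e-1)$, then $\alpha \in \Eff_k(\pi)$.
\end{cor}

\begin{proof}
We may assume that $k \geq 2$ and $\alpha \neq 0$. By Lemma \ref{lem:lift} we have $e \geq 1$, and we are free to replace $X$ by a higher birational model. We use induction on $e$. Put $c = \contr_\pi(\alpha)$.

Suppose that $c \geq 2$. Choose a rational function on $X$ that is transcendental over $\C(Y)$, and blow up so that it defines a morphism $\phi: X \to \PP^1$. Then $\pi' = (\pi,\phi): X \to Y \times \PP^1$ is surjective of relative dimension $e-1$. The fiber class of $\phi$ has square zero, so the numbers $d_j'$ attached to $\pi'$ satisfy $d'_j(\alpha) \leq C(d_j(\alpha) + d_{j+1}(\alpha))$ for $j<k$ and some constant $C$. Thus $\contr_{\pi'}(\alpha) \geq c-1 \geq \max(1,e-2)$. By induction $\alpha \in \Eff_k(\pi') \subset \Eff_k(\pi)$.

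Suppose that $c=1$, so that $e \leq 2$. Take $X$ smooth. If $e=2$, Proposition \ref{prop:key} applies after we discard finitely many $Z_i$. If $e=1$, apply it to $X \times \PP^1 \to Y$ and the subvarieties $Z_i \times \{0\}$, and push forward to $X$.
\end{proof}

\section{Movable curves and complete intersections} \label{s:curves}

We need to approximate a movable curve class by a complete intersection in a way that controls its intersections with divisors on all models at once. For $\xi \in N_1(W)$ and a divisor class $D$ on a model, $\xi \cdot D$ means the intersection of $\xi$ with the pushforward of $D$.

\begin{prop} \label{prop:approx}
Let $W$ be smooth of dimension $n \geq 2$ and let $L$ be ample. Suppose that $\xi \in N_1(W)$ is positive on every nonzero pseudo-effective divisor class. Then for each $\tau>0$ there is a nef class $Q$ on a model of $W$ such that, for every divisor class $D$ on any model,
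\begin{enumerate}
\item $|(\xi - Q^{n-1}) \cdot D| \leq \tau\, \|D\|_{L+Q}$;
\item $|(\xi - Q^{n-1}) \cdot D| \leq \tau\, L^{n-1} \cdot D$ if $D$ is nef.
\end{enumerate}
\end{prop}

The difficulty comes from exceptional divisors, whose number grows with the quality of the approximation. They are handled by the following inequality of Hardy type.

\begin{lem} \label{lem:hardy}
Let $W' \to W$ be a model, let $H$ be nef on $W$, and let $Q$ be nef on $W'$. Let $G$ be an effective $\R$-divisor on $W'$ with $Q + G \leq H$. If $F$ is an exceptional $\R$-divisor whose support is contained in that of $G$, then
\[
(F \cdot Q^{n-1})^2 \leq -\,(G \cdot Q^{n-1}) \sum_{r=0}^{n-2} F^2 \cdot Q^r \cdot H^{n-2-r}.
\]
\end{lem}

\begin{proof}
Write $G = \sum m_aG_a$ with distinct prime divisors $G_a$ and $m_a>0$, and write $F = \sum \phi_a m_a G_a$. The divisor $F' = \sum \phi_a^2 m_a G_a$ is effective and exceptional. Let $\Gamma = Q^r \cdot H^{n-2-r}$. As in the proof of Zariski's lemma,
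\[
F^2 \cdot \Gamma = F' \cdot G \cdot \Gamma - \sum_{a<b} (\phi_a - \phi_b)^2 m_am_b\, G_a \cdot G_b \cdot \Gamma .
\]
Every term of the last sum is non-negative, and $H-Q-G$ is nef. Therefore $F^2 \cdot \Gamma \leq F' \cdot (H-Q) \cdot \Gamma$. Summing over $r$ gives
\[
\sum_{r=0}^{n-2} F^2 \cdot Q^r \cdot H^{n-2-r} \leq F' \cdot (H^{n-1} - Q^{n-1}) = -F' \cdot Q^{n-1}.
\]
Finally, the Cauchy--Schwarz inequality with the non-negative weights $m_aG_a \cdot Q^{n-1}$ gives $(F \cdot Q^{n-1})^2 \leq (G \cdot Q^{n-1})(F' \cdot Q^{n-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
We use two facts about the positive product $\langle B^{n-1} \rangle \in N_1(W)$ of a big class $B$.
\begin{itemize}
\item The volume function is differentiable at $B$, with derivative $n\langle B^{n-1} \rangle$ \cite[Theorem A]{bfj09}. In particular $\langle B^{n-1} \rangle \cdot B = \vol(B)$, which is the orthogonality relation of \cite{bdpp13}.
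\item There are models $\mu_j: W_j \to W$ and decompositions $B = Q_j + G_j$, with $Q_j$ nef and $G_j$ effective, such that $Q_j^n \to \vol(B)$ and $\mu_{j*}(Q_j^{n-1}) \to \langle B^{n-1} \rangle$ \cite[\S2 and Theorem 3.1]{bfj09}.
\end{itemize}

Following \cite{lx19}, maximize the volume on the compact set of pseudo-effective classes $B$ with $\xi \cdot B=1$. The maximum is attained at a big class, where the derivative of the volume is a positive multiple of $\xi$. After rescaling we have $\xi = \langle B^{n-1} \rangle$. The two facts give
\begin{equation} \label{eq:fujita}
\mu_{j*}(Q_j^{n-1}) \to \xi, \qquad G_j \cdot Q_j^{n-1} = B \cdot Q_j^{n-1} - Q_j^n \to 0.
\end{equation}
Choose an effective $\mu_j$-exceptional $\R$-divisor $F_j$, containing every exceptional prime divisor, such that $L-F_j$ is ample. Add $t_j(L-F_j)$ to $Q_j$ and $t_jF_j$ to $G_j$, with $t_j \in (0,1)$ so small that the two limits in \eqref{eq:fujita} are unchanged. Now $Q_j$ is ample and $G_j$ contains every exceptional prime divisor. There is a multiple $H = \lambda L$, independent of $j$, with $Q_j + G_j \leq H$.

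In the rest of this proof, $C$ denotes constants that are independent of $j$ and $D$. Put $S = L+Q_j$, so that $L \leq S \preceq (1+\lambda)L$. We may assume that $D$ lives on a model that dominates $W_j$. Let $D_j$ and $D_0$ be its pushforwards to $W_j$ and $W$. The projection formula gives
\[
\|D\|_S^2 = \|D_j\|_S^2 + \|D-D_j\|_S^2,
\]
so $\|D_j\|_S \leq \|D\|_S$. In the same way $\|D_0\|_L \leq \|D\|_L$, and $\|D\|_L \leq C\|D\|_S$ by Lemma \ref{lem:norms}(4). On the fixed space $N^1(W)$ we have $\pm D_0 \leq C\|D_0\|_L\, L$. Hence $\|D_0\|_S \leq C\|D_0\|_L$ by Lemma \ref{lem:norms}(1) and (2).

It follows that $F = D_j - D_0$, which is the class of an exceptional $\R$-divisor, satisfies $\|F\|_S \leq C\|D\|_S$. Lemmas \ref{lem:hardy} and \ref{lem:norms}(3) give
\[
|F \cdot Q_j^{n-1}| \leq C\, (G_j \cdot Q_j^{n-1})^{1/2}\, \|D\|_S.
\]
Since
\[
(\xi - Q_j^{n-1}) \cdot D = \big(\xi - \mu_{j*}(Q_j^{n-1})\big) \cdot D_0 - F \cdot Q_j^{n-1},
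\]
we conclude from \eqref{eq:fujita} that $|(\xi - Q_j^{n-1}) \cdot D| \leq \tau_j\|D\|_S$, where $\tau_j \to 0$ is independent of $D$. If $D$ is nef, then
\[
\|D\|_S^2 \leq \frac{2(D \cdot S^{n-1})^2}{S^n} \leq C\,(D \cdot L^{n-1})^2.
\]
So $Q=Q_j$ has both properties for large $j$.
\end{proof}

\section{Collapsing polarizations} \label{s:collapse}

Fix $n \geq 4$. In this section $W$ runs through a \emph{sequence} of smooth $n$-dimensional varieties, each with a weight $w>0$. We omit the index of the sequence. Parentheses around a product of classes, as in $(L^n)$, denote $w$ times the intersection number. The Hodge norms are weighted in the same way (Remark \ref{rmk:weights}). Limits and the symbols $O$ and $o$ refer to the sequence, and $C$ denotes positive constants that do not depend on the index.

\begin{thrm} \label{thrm:collapse}
Suppose that each $W$ carries classes $L,A,N,E,\omega \in N^1(W)$ and $\beta \in H^{n-2,n-2}(W,\R)$ such that:
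\begin{enumerate}[(a)]
\item $L,A,N$ are nef, $E$ is effective, and each of $L$, $A$, $N$, $\pm E$ is $\leq \omega$;
\item $(\omega^n) = O(1)$, $(L^n) \to 0$, and $(L^{n-1}A) \to \ell > 0$;
\item $\beta$ is $C$-dominated by $L$;
\item $(\beta A D) \geq 0$ for every pseudo-effective divisor class $D$.
\end{enumerate}
Then $\liminf\, (\beta E N) \geq 0$.
\end{thrm}

We make two normalizations. By adding sufficiently small ample classes to $L$ and $\omega$, we may assume that $L$ and $\omega - L$ are ample. Next, $(L^{n-2}EN) = O(1)$, so it is enough to prove the theorem for $M\beta + L^{n-2}$ for every fixed $M>0$. We may therefore assume that
\begin{equation} \label{eq:strict}
(\beta A D) \geq (L^{n-2}AD)
\end{equation}
for pseudo-effective $D$. By the projection formula this also holds on all models. Lemma \ref{lem:norms} for the polarization $\omega$ shows that $(\beta AL)$ and $(\beta A^2)$ are $O(1)$.

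\subsection{Approximation at one scale}

Put $\epsilon = (L^n)$, and choose integers $m \to \infty$ so slowly that $\epsilon^{1/m} \to 0$. We may assume that $\epsilon<1$ and $m \geq 3$. A \emph{scale} is one of the numbers $\delta = \epsilon^{j/m}$ with $1 \leq j \leq m-1$. Thus $\epsilon \leq \delta \leq \epsilon^{1/m}$.

For each scale, consider the curve class
\[
\xi_\delta = \delta\, \beta A + L^{n-1},
\]
regarded as a functional on $N^1(W)$. It is at least $L^{n-1}$ on pseudo-effective classes. By Proposition \ref{prop:approx} there is a nef class $Q_\delta$ on a model such that
\begin{align}
\big|\big((\xi_\delta - Q_\delta^{n-1})D\big)\big| &\leq \epsilon\, \|D\|_{L+Q_\delta} && \text{for all divisor classes } D, \label{eq:strong} \\
\big|\big((\xi_\delta - Q_\delta^{n-1})D\big)\big| &\leq \epsilon\, (\xi_\delta D) && \text{for all nef } D. \label{eq:weak}
\end{align}
Put $x_\delta = (\beta A Q_\delta)$.

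\begin{lem} \label{lem:onescale}
The following estimates for $Q = Q_\delta$ hold uniformly in $\delta$.
\begin{enumerate}
\item $(Q^{n-1}A) = \ell + o(1)$ and $\ell - o(1) \leq x_\delta \leq C$.
\item $(Q^n) = O(\delta)$, $(L^{n-1}Q) = O(\delta)$, and $Q \preceq C(L+\delta A)$.
\item $(Q^n) \geq \big( \frac{n}{n-1}\, x_\delta - o(1) \big)\, \delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The first estimate is \eqref{eq:weak} with $D=A$. The log-concave sequence $j \mapsto (Q^jL^{n-1-j}A)$ therefore has both end terms equal to $\ell + o(1)$. With \eqref{eq:strict} this gives
\begin{equation} \label{eq:xlower}
x_\delta \geq (L^{n-2}AQ) \geq \ell - o(1).
\end{equation}

Put $B = L + \delta A$. Then $(B^n) \geq n\delta\,(L^{n-1}A)$, and $(Q^{n-1}B) = O(\delta)$ by \eqref{eq:weak}. The Khovanskii--Teissier inequality $(Q^n)^{n-1}(B^n) \leq (Q^{n-1}B)^n$ gives $(Q^n) = O(\delta)$. Taking $D=Q$ in \eqref{eq:weak}, we find
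\begin{equation} \label{eq:volume}
\delta x_\delta + (L^{n-1}Q) = (1+o(1))\,(Q^n).
\end{equation}
Hence $Q$ is big, $x_\delta = O(1)$, and $(L^{n-1}Q) = O(\delta)$.

By \eqref{eq:siu} we have $Q \preceq \lambda B$ with $\lambda = n(B^{n-1}Q)/(B^n)$. Expand $(B^{n-1}Q)$ in powers of $\delta$. The first two terms are $O(\delta)$, by the previous paragraph and \eqref{eq:xlower}. The remaining terms are $O(\delta^2\lambda)$, because $Q \preceq 2\lambda\omega$. So $\lambda \leq C + C\delta\lambda$, and $\lambda = O(1)$. This proves (1) and (2).

Finally, \eqref{eq:siu} gives $(Q^n)\,A \preceq n\,(Q^{n-1}A)\,Q$. Intersecting with $L^{n-1}$, we obtain $(L^{n-1}Q) \geq (\frac1n - o(1))(Q^n)$. Substituting this in \eqref{eq:volume} proves (3).
\end{proof}

\subsection{Comparison of two scales}

The numbers $x_\delta$ are bounded, and the number of scales tends to infinity. So we can choose consecutive scales $\delta' < \delta$ with
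\begin{equation} \label{eq:plateau}
x_{\delta'} \leq x_\delta + o(1), \qquad \delta'/\delta = \epsilon^{1/m} \to 0.
\end{equation}
Fix them from now on. On a common model, put
\[
P = Q_{\delta'}, \qquad Q = Q_\delta, \qquad t = \frac{x_{\delta'}}{(n-1)\ell}, \qquad R = P + t\delta A.
\]
We have $C^{-1} \leq t \leq C$ once the index is large. The next lemma says that passing from the smaller scale to the larger one essentially just adds a multiple of $A$.

\begin{lem} \label{lem:twoscales}
The class $S = Q+R$ satisfies $(S^n) \geq \delta/C$ and $\|Q-R\|_S^2 = o(\delta)$.
\end{lem}

\begin{proof}
Put $s_j = (Q^jR^{n-j})/\delta$ and $v = \frac{n}{n-1}x_{\delta'} = nt\ell = x_{\delta'} + t\ell$. By Lemma \ref{lem:onescale},
\begin{align*}
(R^n) &= (P^n) + nt\delta\,(P^{n-1}A) + O(\delta^2) = (v+o(1))\,\delta, \\
(\xi_\delta R) &= \delta x_{\delta'} + t\delta^2(\beta A^2) + (L^{n-1}P) + t\delta\,(L^{n-1}A) = (v+o(1))\,\delta.
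\end{align*}
So $s_0 = v+o(1)$, and $s_{n-1} = v+o(1)$ by \eqref{eq:weak}. Lemma \ref{lem:onescale}(3) and \eqref{eq:plateau} give $s_n \geq v-o(1)$. The sequence $s_j$ is log-concave, so $s_0s_n^{n-1} \leq s_{n-1}^n$, and therefore $s_n = v+o(1)$. Log-concavity also gives
\[
\min(s_0,s_n) \leq s_j \leq s_n\,(s_{n-1}/s_n)^{n-j}.
\]
Thus $s_j = v+o(1)$ for every $j$. On expanding, we see that $(S^n) = (2^nv+o(1))\,\delta$, while $((Q-R)S^{n-1})$ and $((Q-R)^2S^{n-2})$ are both $o(\delta)$.
\end{proof}

\subsection{Approximate division}

The last ingredient shows that $EN$ is almost divisible by $\omega$ when it is measured with a polarization of small volume.

\begin{lem} \label{lem:division}
Let $\omega$ and $\Omega$ be ample classes on a smooth $n$-dimensional variety $W$ with a weight, with $\Omega$ rational. Let $E$ and $N$ be divisor classes with $\pm E \leq \omega$ and $\pm N \leq \omega$. Suppose that for some $\delta, K>0$,
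\[
\delta\omega \leq \Omega, \qquad (\Omega^n) \leq K\delta, \qquad K^{-1} \leq (\omega^j\Omega^{n-j}) \leq K \quad (1 \leq j \leq 4).
\]
Then for every $\tau \in (0,1]$ there is a class $\Theta \in N^1(W)$ such that
\[
\|\Theta\|_\Omega^2 \leq \frac{C\delta}{\tau}, \qquad \|EN - \omega\Theta\|_\Omega^2 \leq C\left( \frac{\tau}{\delta} + \frac{1}{\tau} \right),
\]
where $C$ depends only on $n$ and $K$.
\end{lem}

\begin{proof}
Give $N^1(W)$ the Euclidean norm $\nu(D) = \delta^{-1/2}\|D\|_\Omega$, with inner product $\langle\ ,\ \rangle$. Define a bilinear form $q$, a self-adjoint operator $T$, and a vector $\zeta$ by
\[
q(D,D') = (DD'\omega\,\Omega^{n-3}) = \langle TD,D' \rangle, \qquad (END\,\Omega^{n-3}) = \langle \zeta,D \rangle.
\]
Since $\delta\omega \leq \Omega$, Lemma \ref{lem:norms} gives $\nu(TD) \leq C\nu(D)$. Also $\nu(\Omega)^2 \leq K$, so $|q(D,\Omega)| \leq C\nu(TD)$. The numbers $q(\Omega,\Omega)$, $q(\omega,\Omega)$ and $q(\omega,\omega)$ lie between $K^{-1}$ and $K$. By \eqref{eq:basepoint},
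\begin{equation} \label{eq:threefoldnorm}
|D|^2_{q,\omega} \leq C\,|D|^2_{q,\Omega} \leq C\,\nu(D)\,\nu(TD).
\end{equation}

For $r=3,4$, let $V_r \subset W$ be a smooth $r$-dimensional complete intersection of very ample multiples of $\Omega$. Weight it so that intersecting on $V_r$ agrees with intersecting against $\Omega^{n-r}$ on $W$. Then $|D|_{q,\omega}$ is the Hodge norm of $D|_{V_3}$ for the polarization $\omega|_{V_3}$. Lemma \ref{lem:norms} on $V_3$ gives
\begin{equation} \label{eq:zeta}
|\langle \zeta,D \rangle| \leq C\,|E|_{q,\omega}\,|D|_{q,\omega} \leq C\,\big(\nu(D)\,\nu(TD)\big)^{1/2}.
\end{equation}

Put $U = (T^2+\tau^2)^{-1}\zeta$ and $\Theta = TU$. Define $\sigma \geq 0$ by
\[
\sigma^2 = \langle \zeta,U \rangle = \nu(\Theta)^2 + \tau^2\nu(U)^2.
\]
Taking $D=U$ in \eqref{eq:zeta} gives $\sigma^2 \leq C\sigma\tau^{-1/2}$. As $\zeta - T\Theta = \tau^2U$, it follows that
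\begin{equation} \label{eq:theta}
\nu(\Theta)^2 \leq C/\tau, \qquad \nu(\zeta - T\Theta)^2 \leq C\tau.
\end{equation}
The first inequality is the required bound on $\Theta$.

Let $\psi = EN - \omega\Theta$, with Lefschetz decomposition $\psi = \psi_0 + \Omega D_1$. We have $D_1\Omega^{n-2} = \psi\,\Omega^{n-3}$, so $D_1 \in N^1(W)$ by hard Lefschetz and the Lefschetz theorem on $(1,1)$-classes. For every $D \in N^1(W)$,
\[
|(D_1D\,\Omega^{n-2})| = |\langle \zeta - T\Theta, D \rangle| \leq C\sqrt{\tau/\delta}\; \|D\|_\Omega.
\]
Take for $D$ the class obtained from $D_1$ by changing the sign of its primitive part. This gives $\|D_1\|_\Omega^2 \leq C\tau/\delta$. Hence
\begin{equation} \label{eq:psi}
\|\psi\|_\Omega^2 = (\psi^2\Omega^{n-4}) - (D_1^2\,\Omega^{n-2}) + \|D_1\|^2_\Omega \leq (\psi^2\Omega^{n-4}) + C\tau/\delta.
\end{equation}

It remains to bound $(\psi^2\Omega^{n-4})$ from above. We use the Lefschetz decomposition on $V_4$ for the \emph{other} polarization $\omega$: write $\psi|_{V_4} = \theta + \omega D_2$ with $\theta\omega = 0$. The class $\theta$ is also the primitive part of $EN|_{V_4}$. So its weighted square on $V_4$ is at most $C$, by Lemma \ref{lem:norms}(1) and (2). Apply the second inequality of \eqref{eq:index} on $V_4$ to the form defined by $\omega^2$, with $D=D_2$ and $v=\Omega$. Since $\omega^2D_2 = \omega\psi|_{V_4}$, we get
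\[
(\psi^2\Omega^{n-4}) \leq C + \frac{(\psi\,\omega\,\Omega^{n-3})^2}{(\omega^2\Omega^{n-2})}.
\]
Here $(\psi\,\omega\,\Omega^{n-3}) = (EN\omega\,\Omega^{n-3}) - q(\Theta,\omega)$. The first term is bounded by $C$. The second satisfies
\[
|q(\Theta,\omega)| \leq C\,|\Theta|_{q,\omega} \leq C\,\nu(\Theta) \leq C\tau^{-1/2}
\]
by \eqref{eq:threefoldnorm} and \eqref{eq:theta}. So $(\psi^2\Omega^{n-4}) \leq C/\tau$, and \eqref{eq:psi} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thrm:collapse}}

Replace $W$ by a model on which $P$ and $Q$ are defined. Add a small ample class to $\omega$, so that $\omega$ is ample and still $(\omega^n) = O(1)$. The class $\Omega_0 = L + \delta\omega + P + Q$ is ample. Choose a rational class $\Omega$ such that $\Omega - \Omega_0$ and $2\Omega_0 - \Omega$ are ample. Lemma \ref{lem:onescale}(2) gives $\Omega \preceq C(L+\delta\omega)$. Therefore
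\begin{equation} \label{eq:Omega}
(\Omega^n) = O(\delta), \qquad (L^{n-1}A) \leq (\omega^j\Omega^{n-j}) = O(1) \quad (1 \leq j \leq n).
\end{equation}
From now on $\|\cdot\|$ means $\|\cdot\|_\Omega$. Define
\[
\Pi = t\sum_{j=0}^{n-2} R^jP^{n-2-j}, \qquad \eta = \beta - \Pi.
\]
Since $E$ is effective and $P,R,N$ are nef, we have $(\Pi EN) \geq 0$. So it suffices to show that $(\eta EN) \to 0$. The class $\beta$ and each summand of $\Pi$ are $C$-dominated by $\Omega$. Hence the inequalities of Lemma \ref{lem:norms}(3) hold for $\eta$.

We claim that
\begin{equation} \label{eq:etaA}
|(\eta AD)| \leq o(\delta^{-1/2})\,\|D\|, \quad \text{uniformly in } D \in N^1(W).
\end{equation}
Since $R^{n-1} - P^{n-1} = \delta A\,\Pi$, we have
\[
\delta\,\eta A = (\xi_\delta - Q^{n-1}) - (\xi_{\delta'} - P^{n-1}) + (Q^{n-1} - R^{n-1}) + \delta'\beta A.
\]
We check that each of the four terms has intersection at most $o(\sqrt\delta)\|D\|$ with $D$, in absolute value.
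\begin{itemize}
\item The classes $L+Q$ and $L+P$ have weighted volume at least $\epsilon$. By \eqref{eq:strong} and Lemma \ref{lem:norms}(4), the first two terms contribute at most $C\epsilon\sqrt{\delta/\epsilon}\,\|D\|$.
\item The third term is $(Q-R)\sum_j Q^jR^{n-2-j}$. By Lemma \ref{lem:norms}(3) for the big and nef class $S=Q+R$, it contributes at most $C\|Q-R\|_S\|D\|_S$. This is at most $o(\sqrt\delta)\|D\|$, by Lemma \ref{lem:twoscales} and Lemma \ref{lem:norms}(4).
\item The fourth term contributes at most $C(\delta'/\delta)\,\|\delta A\|\,\|D\|$, and $\|\delta A\| \leq C\sqrt\delta$ because $0 \leq \delta A \leq \Omega$.
\end{itemize}
This proves \eqref{eq:etaA}.

Next we replace $A$ by $\omega$. Put $c = (\omega\Omega^{n-1})/(A\Omega^{n-1})$, which is $O(1)$. The class $\omega - cA$ is orthogonal to $\Omega^{n-1}$, so
\[
\|\omega - cA\|^2 = -\big((\omega-cA)^2\Omega^{n-2}\big) \leq 2c\,(\omega A\,\Omega^{n-2}) = O(1).
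\]
Thus $|(\eta(\omega-cA)D)| \leq C\|D\|$. Since $\delta \to 0$, it follows from \eqref{eq:etaA} that
\begin{equation} \label{eq:etaomega}
|(\eta\,\omega D)| \leq o(\delta^{-1/2})\,\|D\|, \quad \text{uniformly in } D \in N^1(W).
\end{equation}

Fix $\tau \in (0,1]$. By \eqref{eq:Omega} we can apply Lemma \ref{lem:division} with $K$ independent of the index. For the resulting class $\Theta$, we obtain from \eqref{eq:etaomega} and Lemma \ref{lem:norms}(3) that
\[
|(\eta EN)| \leq |(\eta\,\omega\Theta)| + C\sqrt\delta\,\|EN - \omega\Theta\| \leq o(1)\,\tau^{-1/2} + C\sqrt{\tau + \delta/\tau}.
\]
So $\limsup |(\eta EN)| \leq C\sqrt\tau$, where $C$ does not depend on $\tau$. Letting $\tau \to 0$ completes the proof. \qed

\section{The Strong Conjecture in relative dimension two} \label{s:strong}

\subsection{Proof of Proposition \ref{prop:key}}

Take $H$ and $h$ very ample, with $H - \pi^*h$ ample. Let $\beta \in H^{k,k}(X,\R)$ be non-negative on $\Eff_k(\pi)$. By (N2) and duality for closed convex cones, it suffices to prove that $\beta \cdot \alpha \geq 0$. We construct data as in Theorem \ref{thrm:collapse}, with $n=k+2$ and weights $w=w_i$.

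Let $u: Z \to X$ be a resolution of $Z_i$ followed by the inclusion, and put $f = \pi u$. The projection $X \times_Y Z \to Z$ has the section $(u,\mathrm{id})$. It is smooth of relative dimension two over the dense open set $f^{-1}(Y^\circ)$. So the section lies in a unique irreducible component $W_0$ of $X \times_Y Z$, and $\dim W_0 = n$.

The ideal of the section in $W_0$ is the inverse image of the ideal of the diagonal of $X \times X$. Choose a resolution $W \to W_0$ on which this ideal becomes $\mathcal{O}_W(-E)$ for an effective divisor $E$. Let $g: W \to X$ and $p: W \to Z$ be the projections, so that $\pi g = fp$. Put
\[
L = g^*H, \qquad A = p^*u^*H, \qquad N = L+A-E, \qquad \omega = L+A+N.
\]
We verify the hypotheses of Theorem \ref{thrm:collapse} for these classes and $g^*\beta$.

\smallskip
(a) The ideal of the diagonal of $X \times X$ is globally generated after twisting by $\mathcal{O}(H) \boxtimes \mathcal{O}(H)$. Hence $N$ is nef. So are $\omega - E = 2N$ and $\omega + E = 2(L+A)$.

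\smallskip
(b) Let $r = \dim Y$. The fiber product is cut out in $X \times Z$ by sections of the nef line bundle $M = \pi^*\mathcal{O}(h) \boxtimes f^*\mathcal{O}(h)$, and $W_0$ is a component of codimension $r$.

We claim that $c_1(M)^r - [W_0]$ is pseudo-effective. Start with $V_0 = X \times Z$. Suppose that $V_j \supset W_0$ is irreducible of codimension $j<r$. Then $V_j$ is not contained in the fiber product, so one of the sections does not vanish on it. Let $V_{j+1}$ be a component of its zero divisor on $V_j$ that contains $W_0$. By induction $c_1(M)^j - [V_j]$ is pseudo-effective for all $j \leq r$, and $V_r = W_0$. This proves the claim.

Intersect with the pullbacks of $H^j$ and $u^*H^{n-j}$, and expand $c_1(M)^r$. Since $\dim X = r+2$, only the term containing $f^*h^{j-2}$ can survive. Thus
\[
L^j \cdot A^{n-j} \leq C\, d_{n-j}([Z_i]) \qquad (2 \leq j \leq n),
\]
with $C$ independent of $i$. For $j \leq 1$ the left side is zero, because $A$ is pulled back from $Z$. Now multiply by $w_i$. As $\omega \preceq 2(L+A)$, we get $(\omega^n) = O(1)$. As $d_0(\alpha)=0$, we get $(L^n) \to 0$.

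In the other direction, $L \geq p^*f^*h$, and $L^2$ has degree at least one on a general fiber of $p$. Hence $L^{n-1} \cdot A \geq d_1([Z_i])$. Since $d_1(\alpha)>0$, after passing to a subsequence we have $(L^{n-1}A) \to \ell>0$.

\smallskip
(c) By compactness, $\beta$ is $K$-dominated by $H$ on $X$ for some $K$. Then $g^*\beta$ is $K$-dominated by $L$.

\smallskip
(d) Let $D \subset W$ be a prime divisor. Choose $\Sigma \in |u^*H|$ not containing $p(D)$. Then $A \cdot D$ is represented by an effective $k$-cycle supported in $p^{-1}(\Sigma)$. Its image in $X$ lies over $f(\Sigma)$, which has dimension less than $k$. So $g_*(A \cdot D) \in \Eff_k(\pi)$, and $g^*\beta \cdot A \cdot D \geq 0$.

\smallskip
Finally we compute $g_*(E \cdot N)$. On a general fiber of $p$, the divisor $E$ is the total transform of the exceptional curve of the blow-up of a smooth point. So on that fiber $E \cdot L = E \cdot A = 0$ and $E^2 = -1$, which gives $E \cdot N = 1$. The class $E \cdot N$ is represented by a $k$-cycle on the support of $E$, where $g = up$. Therefore
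\[
g_*(E \cdot N) = u_*p_*(E \cdot N) = u_*[Z] = [Z_i].
\]
By Theorem \ref{thrm:collapse},
\[
\beta \cdot \alpha = \lim w_i\, \beta \cdot [Z_i] = \lim w_i\, g^*\beta \cdot E \cdot N \geq 0.
\]
This proves the proposition. \qed

\subsection{Proofs of the main results} \label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{thrm:main}]
The cone $\Eff_k(X) \cap \ker\pi_*$ is the face of $\Eff_k(X)$ on which $d_0$ vanishes. By (N1) it is generated by extremal rays of $\Eff_k(X)$. By Lemma \ref{lem:extremal}(1), it suffices to treat a generic limit $\alpha$ on a subvariety $X' \subset X$ with $d_0(\alpha)=0$.

If $\dim \pi(X') < k$, then every $k$-dimensional subvariety of $X'$ is contracted. Otherwise the hypothesis shows that $X' \to \pi(X')$ has relative dimension at most two, and Corollary \ref{cor:generic} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Case (1) is immediate. If the hypothesis of Theorem \ref{thrm:main} fails, then $\dim X \geq k+3$, and equality forces $\dim \pi(X) = k$. This proves (2), and it proves (3) and (4) for $k \geq 2$. For $k \leq 1$, use Remark \ref{rmk:curves}.
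\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:movable}]
The hypothesis says that $\contr_\pi(\alpha) \geq e-1$. The classes with this property form the face of $\Mov_k(X)$ on which $d_{e-2}$ vanishes. The extremal rays of this face are spanned by generic limits, by Lemma \ref{lem:extremal}(2). Now apply Corollary \ref{cor:generic}.
\end{proof}

\begin{rmk}
These results do not settle the Strong Conjecture in general. The first case they leave out is that of surface classes of contractibility index one on a fivefold mapping onto a surface. There $\beta \cdot A$ is a nef class of dimension two, and \cite{bdpp13} no longer applies. The proof also needs the complex numbers, through Lemmas \ref{lem:norms} and \ref{lem:division}.
\end{rmk}

\begin{ques}
In Theorem \ref{thrm:movable}, can the approximating contracted cycles be chosen movable?
\end{ques}

\noindent This is predicted by the Movable Strong Conjecture of \cite[\S5]{fl16}. Fulger and Lehmann prove it under their stronger hypothesis $\alpha \cdot \pi^*h^{k-e+1}=0$.

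\end{document}
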